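# Which partition comes first? The onset of clustering in globally coupled logistic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Hu observed numerically that a $k$-cluster state of globally coupled logistic maps first appears with equal occupations and equal phase shifts. We prove a general form of this rule and show that its exact form is false. Period two is treated at finite coupling $\epsilon$. For every saddle-node window we obtain the weak-coupling onset of every partition, uniformly in the system size. Among partitions that occupy all phases, the equal one always comes first to leading order in $\epsilon$. In the period-three window it comes strictly first, for all sizes and both signs of $\epsilon$. For every sufficiently large $k$, however, there is a period-$k$ window in which an unequal $k$-cluster state precedes the symmetric state.

PACS numbers: 05.45.Ra, 05.45.Xt

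Identical units driven by their own mean field tend to split into synchronized clusters [1], and the clusters often follow one waveform with equal time shifts [2]. Many partitions usually coexist, so it is natural to ask which becomes stable first. The standard model is

$$x_{n+1}(i)=(1-\epsilon)f[x_n(i)]+\frac{\epsilon}{L}\sum_{j=1}^L f[x_n(j)],\qquad f(x)=ax(1-x).\tag{1}$$

Xie and Hu [3] concluded from simulations that, as $a$ increases, the first $k$-cluster state has equal occupations and equal phase shifts. We call this the *symmetric state*. They calculated its thresholds for $k=2$ and noticed that a small imbalance delays the onset considerably. Later work located the symmetric states of general windows through their constant mean field [4,5], and studied the stability and bifurcations of equal and unequal clusters of low period [5–7]. We know of no theorem that compares all partitions in a general window.

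In this letter we make that comparison, first for period two and then for arbitrary windows. Clusters contain at least two sites. A periodic state is *stable* if all its multipliers, including those that split a cluster, lie inside the unit circle. The *onset* of a partition is the infimum of the parameters at which it has a stable state of the period considered.

The substitution $z=a(1-\epsilon)(\frac12-x)$ turns (1) into

$$z_{n+1}(i)=z_n(i)^2-\frac A4+\epsilon\bar z_{n+1},\qquad A=(1-\epsilon)^2a(a-2),\tag{2}$$

where the bar denotes the average over sites. For $a>1$, $A$ increases with $a$.

We begin with two clusters of period two and imbalance $\theta=(N_1-N_2)/L$.

**Theorem 1.** *(a) If $0<\epsilon<2/3$, then $A_{\rm on}(0)=3$ and $A_{\rm on}(\theta)>3$ for every $\theta\ne0$. As $\theta\to0$,*

$$A_{\rm on}(\theta)=3+[6\epsilon+o(1)]\,|\theta|^{2/3}.\tag{3}$$

*(b) If $\epsilon<0$, then $A_{\rm on}(\theta)=3-2\epsilon$ for all $|\theta|<1/3$, and the onset is later for $|\theta|>1/3$.*

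The values at $\theta=0$ are those of Ref. [3], and the cusp (3) explains the sensitivity seen there. The range in (b) is familiar from period doubling with permutation symmetry [8].

*Proof.* Let $S_n$ and $D_n$ be the sum and difference of the cluster positions. Then

$$D_{n+1}=S_nD_n,\qquad(1-\epsilon)S_{n+1}-\epsilon\theta D_{n+1}=\tfrac12(S_n^2+D_n^2-A).$$

Period two requires $S_0S_1=1$. The splitting multipliers $(S_0\pm D_0)(S_1\pm D_1)$ have mean $1+S_0D_0^2$, so stability requires $S_0<0$. Write

$$S_0=-e^{2\chi},\quad S_1=-e^{-2\chi},\quad D_0=De^{-\chi},\quad D_1=-De^{\chi},\quad m=2\sinh\chi .$$

The difference and the sum of the two remaining equations give

$$m(D^2-2\epsilon-m^2)+2\epsilon\theta D=0,\qquad A=(1+m^2)(3-2\epsilon+D^2).\tag{4}$$

The splitting multipliers are $1-D^2\pm W$, with $W=Dm(3+m^2)$. The other two multipliers are the eigenvalues of $J=J_1J_0$, where

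$$J_n=\begin{pmatrix}1-\epsilon&-\epsilon\theta\\0&1\end{pmatrix}^{-1}\begin{pmatrix}S_n&D_n\\D_n&S_n\end{pmatrix}.$$

Multiplying out, and then eliminating $\theta$ by (4), we find

$$\begin{aligned}(1-\epsilon)^2\det(I-J)&=D^4-2\epsilon D^2+(\epsilon\theta D)^2-(2-\epsilon)\epsilon\theta W-W^2\\&=\left(1+\tfrac{m^2}4\right)\left\{D^2[D^2-2\epsilon-(6+2\epsilon)m^2-4m^4]-m^2(2\epsilon+m^2)(3-2\epsilon)\right\}.\end{aligned}\tag{5}$$

(a) Put $x=D^2-2\epsilon$. Stability makes (5) positive. Hence $x>6m^2$, and (4) gives $A-3\ge x+3m^2>0$. If $A\to3$, then $x,m\to0$, and (4) forces $\theta\to0$. Thus $A_{\rm on}(\theta)>3$ for $\theta\neq0$.

At $x=m=0$ the splitting multipliers equal $1-2\epsilon$, and $J$ has eigenvalues $1$ and $(1-2\epsilon)^2/(1-\epsilon)^2<1$. Nearby states are therefore stable exactly when (5) is positive, that is, when $x>[9+o(1)]m^2$. This gives $A_{\rm on}(0)=3$.

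For small $\theta\ne0$, (4) gives $|m|(x-m^2)\sim(2\epsilon)^{3/2}|\theta|$ and $A-3\sim x+3m^2$. Under the first relation, $x+3m^2$ decreases with $|m|$ until $x=9m^2$. There $m^2\sim\epsilon|\theta|^{2/3}/2$, which proves (3).

(b) By (4), $A\ge3-2\epsilon$, and equality is approached only as $m,D\to0$. In that limit $m=\theta D+O(D^3)$, the eigenvalues of $J$ tend to $1$ and $(1-\epsilon)^{-2}$, and (5) is positive. So $J$ is stable. The splitting multipliers are $1-(1\pm3\theta)D^2+O(D^4)$, which proves the claim. ∎

Next we consider an arbitrary window of period $k\ge3$ born in a saddle-node bifurcation at $a=a_0$. At $c_0=a_0(2-a_0)/4$, the map $z^2+c_0$ has a real cycle $\xi_t$, $t\in\mathbb Z_k$, of minimal period $k$ and multiplier $1$. We use three standard facts [9]. This is the only nonrepelling cycle of the map. The saddle-node is nondegenerate and is unfolded transversally by $c$. The two cycles born in it are real for $c<c_0$.

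Define a $k$-periodic sequence $e_t$ and a number $\beta$ by

$$e_{t+1}=2\xi_te_t,\qquad\sum_t\frac{e_t^2}{e_{t+1}}=1,\qquad\beta=\sum_t\frac1{e_t}.$$

The facts just quoted allow this normalization and give $\beta>0$. Let $G$ and $H$ be the circulant matrices whose $(j,l)$ entries are $G_{l-j}$ and $H_{l-j}$, where

$$G_m=\frac1\beta\sum_t\frac{\xi_{t+m}}{e_t},\qquad H_m=\sum_t\frac{e_{t+m}}{e_t}.\tag{6}$$

The recursions for $\xi_t$ and $e_t$ give

$$G_0=2c_0,\qquad G_{-1}=\tfrac12,\qquad\sum_mG_m=\sum_t\xi_t=k\bar\xi.\tag{7}$$

Divide the sites into groups $j\in\mathbb Z_k$ with weights $w_j=N_j/L$, some of which may vanish. Let $u$ be the equal partition and $\delta=w-u$. For a site in group $j$ write $z_n(i)=\xi_{n+j}+e_{n+j}y_n(i)$. Using maximum norms, put

$$\eta=\beta\left(c_0+\tfrac A4-\epsilon\bar\xi\right),\quad\Gamma(w)=\max_{j:\,w_j>0}\epsilon\beta(G\delta)_j,\quad\Delta=|\epsilon|\,\|\delta\|,\quad\Omega=\epsilon^2+|\epsilon|\Delta^{1/2}.$$

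The parameter $\eta$ increases with $a$. From now on, constants depend on the window but not on $L$ or $w$.

**Theorem 2.** *There are $y_*,\eta_0,\epsilon_0,K>0$ such that the following hold for $|\eta|\le\eta_0$, $0<|\epsilon|\le\epsilon_0$, and all $L$ and $w$.*

*(a) If $\eta<\Gamma-K\Omega$, no orbit, periodic or not, satisfies $\|y_n\|\le y_*$ for all $n\ge0$.*

*(b) If $\eta>\Gamma+K\Omega$, there is a stable period-$k$ state in which each nonempty group is one cluster.*

*Consequently the onset in this window satisfies $|\eta_{\rm on}(w)-\Gamma(w)|\le K\Omega$, and*

$$a_{\rm on}(w)=a_0+\frac2{a_0-1}\max_{j:\,w_j>0}\ \epsilon\sum_l(G_{l-j}-G_0)w_l+O(|\epsilon|^{3/2}).\tag{8}$$

*Proof.* Let $\bar y(l)$ be the average over group $l$. Equation (2) reads

$$y_{n+1}(i)=y_n(i)+\frac{e_{n+j}^2y_n(i)^2+h_{n+1}}{e_{n+j+1}},\qquad h_n=-\frac\eta\beta+\epsilon\sum_l[\delta_l\xi_{n+l}+w_le_{n+l}\bar y_n(l)].$$

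The implicit term is linear and has norm $O(\epsilon)$. Put $r=\|y\|+|\epsilon|+|\eta|^{1/2}+\Delta^{1/2}$. One step changes $y$ by $O(r^2)$ and has derivative $I+O(r)$. We sum $k$ steps and replace $y_n$ by $y_0$ on the right. This gives the return map

$$y(i)\mapsto y(i)+y(i)^2-\eta+\epsilon\beta(G\delta)_j+\epsilon\sum_lH_{l-j}w_l\bar y(l)+R_i,\tag{9}$$

with $\|R\|=O(r^3)$ and $\|\partial R/\partial y\|=O(r^2)$.

(a) Suppose an orbit stays in $\|y\|\le y_*$. Let $Y$ and $\bar r$ be the upper limits of $\|y\|$ and $r$ along its returns. Eventually each site obeys $|y'-y-y^2|\le\mu$, where $\mu=C(|\eta|+\Delta+|\epsilon|Y+\bar r^3)$.

A site with $y\ge2\sqrt\mu$ would escape. A site with $y\le-2\sqrt\mu$ moves up by at least $3\mu$, and a site above $-2\sqrt\mu$ stays above it. Thus $Y\le2\sqrt\mu$. For small $y_*,\eta_0,\epsilon_0$ the cubic term can be absorbed, giving

$$\bar r\le C(|\epsilon|+|\eta|^{1/2}+\Delta^{1/2}).\tag{10}$$

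Suppose $x=\Gamma-\eta>0$. A site in a group attaining $\Gamma$ eventually advances by at least $x-C(|\epsilon|\bar r+\bar r^3)$ per return, so this quantity cannot be positive. Since $|\eta|\le x+C\Delta$ and $\Delta\le|\epsilon|$, (10) gives $x\le C(\Omega+|\epsilon|x^{1/2}+x^{3/2})$. As $x$ is small, $x\le K\Omega$.

(b) Now let $x=\eta-\Gamma>K\Omega$. For occupied groups put $x_j=\eta-\epsilon\beta(G\delta)_j\ge x$, and consider the box $-2\sqrt{x_j}\le y(i)\le-\sqrt{x_j}/2$. In it $r\le C(|\epsilon|+x^{1/2}+\Delta^{1/2})$. For large $K$ and small $x$, the last two terms of (9) are bounded by

$$C(\Omega+|\epsilon|x^{1/2}+x^{3/2})\le Cx(K^{-1}+K^{-1/2}+x^{1/2})\le x/2 .$$

The function $y+y^2$ is increasing there, and $y^2-x_j$ equals $3x_j$ and $-3x_j/4$ at the two ends. So the box maps into itself. The derivative has norm at most $1-\sqrt x+C(|\epsilon|+x)<1$, and there is a unique fixed point in the box, which is stable. By uniqueness it is invariant under permutations within each group.

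The restriction $\|y\|\le y_*$ excludes no stable period-$k$ state in $[0,1]^L$. Indeed, as $\eta,\epsilon\to0$, any limit of a cluster orbit with splitting multiplier in $(-1,1)$ is a nonrepelling cycle, and hence is $\xi$. Each group also contains only one such cluster, because the return map of a site in the given mean field is convex near $y=0$. This proves the bound on $\eta_{\rm on}$. Expanding $\eta$ in $a-a_0$ and $\epsilon$ and using (7) gives (8). ∎

To compare partitions we need the eigenvalues of $G$, which are

$$\frac1\beta\Big(\sum_t\xi_t\zeta^t\Big)\Big(\sum_t\zeta^{-t}/e_t\Big),\qquad\zeta^k=1.$$

The second factor never vanishes. We show this by Thurston's contraction argument, in the transfer-operator form used by Levin [10]. Put

$$Q(z)=\sum_t\frac{\zeta^t}{e_t(z-\xi_t)},\qquad\mathcal TQ(z)=\sum_{z'^2+c_0=z}\frac{Q(z')}{4z'^2}.$$

The operator $\mathcal T$ sends $(z-\xi_t)^{-1}$ to $(2\xi_t)^{-1}[(z-\xi_{t+1})^{-1}-(z-c_0)^{-1}]$. Hence

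$$\zeta\,\mathcal TQ=Q-\frac{\sum_t\zeta^t/e_t}{z-c_0}.$$

If the sum vanished, we would have $|\mathcal TQ|=|Q|$. But the area integral of $|\mathcal TQ|$ over a large disc is at most that of $|Q|$ over its preimage, which lies strictly inside the disc. Since $Q$ is nonzero and locally integrable, this is a contradiction.

Call the window *regular* if $\sum_t\xi_t\zeta^t\ne0$ for all $k$th roots of unity $\zeta\ne1$. In a regular window $G$ is invertible on vectors of zero sum. The period-three window is regular, since its two coefficients are conjugate and $\xi_t$ is not constant.

**Theorem 3.** *Consider partitions that occupy all $k$ phases.*

*(a) In every window $\Gamma(w)\ge0=\Gamma(u)$. Thus the equal partition minimizes the first-order onset (8).*

*(b) In a regular window $\eta_{\rm on}(w)>\eta_{\rm on}(u)$ whenever $\|w-u\|\ge K'|\epsilon|$, for a constant $K'$. In particular, the equal partition is strictly first if $k$ divides $L$ and $L|\epsilon|\le1/K'$.*

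*(c) If $k$ is prime and divides $L$, the equal partition is strictly first in every period-$k$ window, once $|\epsilon|>0$ is small enough for that window and that $L$.*

*Proof.* The vector $G\delta$ has zero sum, so $\Gamma\ge\beta|\epsilon|\,\|G\delta\|/k$. This gives (a). In a regular window it gives $\Gamma\ge C^{-1}|\epsilon|\,\|\delta\|$, which exceeds $K\Omega+K\epsilon^2$ when $\|\delta\|\ge K'|\epsilon|$. Theorem 2 then gives (b).

For (c), let $\delta\ne0$. The polynomial $\sum_{l=0}^{k-1}\delta_lX^l$ has rational coefficients and vanishes at $1$. If it vanished at another $k$th root of unity, irreducibility of the cyclotomic polynomial would make it divisible by $X^k-1$, which its degree forbids. Since $\xi_t$ is not constant, $G$ has a nonzero eigenvalue with $\zeta\neq1$. Hence $G\delta\ne0$ for each of the finitely many unequal partitions, and Theorem 2 applies. ∎

The situation changes if a phase is empty. For $k=3$ we have $a_0=1+\sqrt8$ and $c_0=-7/4$, and the numbers $2\xi_t$ are the roots of $X^3+X^2-9X-1$. By (7), $(G_0,G_1,G_2)=(-\frac72,\frac52,\frac12)$, so

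$$a_{\rm on}(w)=1+\sqrt8+\frac1{\sqrt2}\max_{j:\,w_j>0}\epsilon\,(6w_{j+1}+4w_{j+2})+O(|\epsilon|^{3/2}).\tag{11}$$

With $w_2=0$ one must minimize $\max(6\epsilon w_1,4\epsilon w_0)$. For either sign of $\epsilon$, the earliest two-cluster state of period three therefore has population ratio tending to $3:2$ as $\epsilon\to0$. Shimada and Kikuchi [5] observed unequal states of this kind, with ratio near $2:1$, at $\epsilon\approx0.04$.

We now turn to the range $\|w-u\|=O(\epsilon)$ left open by Theorem 3, which decides the question in large systems. Take a regular window and a $k$-cluster state with $\eta\le C\epsilon^2$. Theorem 2(a), the bound $\Gamma\ge C^{-1}\Delta$, and (10) imply that $\delta$ and $y$ are $O(\epsilon)$ and that $\eta=O(\epsilon^2)$. Set

$$y_j=-\tfrac12|\epsilon|s_j,\qquad\eta=\epsilon^2\nu,\qquad\delta=\epsilon v,\qquad P=\operatorname{sgn}(\epsilon)H/k .$$

The fixed-point equations of (9) become

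$$\tfrac14s_j^2-\tfrac12(Ps)_j-\nu+\beta(Gv)_j=O(\epsilon),\tag{12}$$

with a remainder analytic in $(s,\nu,v,|\epsilon|)$. The Jacobian of the cluster motion is $I+|\epsilon|(P-\operatorname{diag}s)+O(\epsilon^2)$, and the splitting multipliers are $1-|\epsilon|s_j+O(\epsilon^2)$.

We may allow real weights. A stable state persists under small changes of $w$, so it also occurs with rational, unequal weights.

By regularity, (12) determines $(\nu,v)$ as analytic functions of $s$ and $|\epsilon|$ on any bounded set of $s$. Averaging over $j$ gives

$$4\nu=V(s)-p^2+O(\epsilon),\qquad V(s)=\frac1k\sum_j(s_j-p)^2,\tag{13}$$

where $p$ is the row sum of $P$.

Advancing time by one step and relabelling the clusters is a symmetry. It preserves $\nu$ and the multipliers, and shifts $s$ cyclically up to $O(\epsilon)$. Its fixed points are the symmetric states. These are the $k$-cycles of $z^2+c$ near $\xi$, with $c=-A/4+\epsilon\bar z$, so they form a smooth curve $s=s_0\mathbf 1+O(\epsilon)$.

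Call $s$ *admissible* if all $s_j\ge0$ and no eigenvalue of $P-\operatorname{diag}s$ has positive real part. Limits of stable states as $\epsilon\to0$ are admissible. Conversely, adding any positive constant to an admissible $s$ gives a stable state for small $\epsilon$. A constant vector is admissible exactly when $s_0\ge\alpha$, where $\alpha=\max(0,\max\operatorname{Re}\operatorname{spec}P)\ge p$. The earliest onset over all $L$ and all $k$-cluster partitions, and the onset of the symmetric state, therefore satisfy

$$\frac{4\eta_{\rm first}}{\epsilon^2}\to\min_{s\ \rm admissible}V(s)-p^2,\qquad\frac{4\eta_{\rm sym}}{\epsilon^2}\to(\alpha-p)^2-p^2,\tag{14}$$

as $\epsilon\to0$ with fixed sign.

**Theorem 4.** *In the period-three window there is $\epsilon_1>0$, independent of $L$, such that for $0<|\epsilon|<\epsilon_1$ every unequal three-cluster partition has $\eta_{\rm on}(w)>\eta_{\rm sym}$.*

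*Proof.* Here $(H_0,H_1,H_2)=(3,-1,-9)$. For $\epsilon>0$ the eigenvalues of $P$ are $p=-7/3$ and $8/3\pm4i/\sqrt3$. For $\epsilon<0$ they change sign.

Consider the compact set of states with $\nu\le C$, for a large $C$, and all multipliers in the closed unit disc. We show that $\nu$ has a unique minimizer on it, and that this is a limit of stable symmetric states. The theorem follows, because the states with a fixed $w\ne u$ form a closed subset that misses the minimizer.

Let $\epsilon<0$. By (13), $\nu$ is strictly convex on a large ball and has a unique minimizer near $p\mathbf 1$. Uniqueness makes it symmetric. Along the symmetric curve $v=0$, and $d\nu=0$ at the minimizer, so one multiplier equals $1$ there. It must be the simple multiplier $1+|\epsilon|[p-s_0+O(\epsilon)]$, which decreases with $s_0$. All the others lie inside the unit circle. Hence the symmetric states just beyond the minimizer are stable.

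Let $\epsilon>0$. Write $s=\bar s\mathbf 1+\tau$ with $\sum\tau_j=0$, and put $|\tau|^2=\sum\tau_j^2$. In the variable $X=\lambda+\bar s-1$, the characteristic polynomial of $P-\operatorname{diag}s$ is

$$X^3-\left(3+\tfrac12|\tau|^2\right)X+\tau_0\tau_1\tau_2+\tfrac{730}{27}.$$

At $X=-10/3$ it equals $\frac53|\tau|^2+\tau_0\tau_1\tau_2$. This is nonnegative for $|\tau|^2\le75$, since $|\tau_0\tau_1\tau_2|\le(|\tau|^2/3)^{3/2}$. There is then a real root $X\le-10/3$. The roots sum to zero, so another has real part at least $5/3$. Admissibility thus requires $\bar s\ge8/3$, and

$$V(s)=\left(\bar s+\tfrac73\right)^2+\tfrac13|\tau|^2\ge25+\tfrac13|\tau|^2.\tag{15}$$

If $|\tau|^2>75$, then $V>25$ directly. So $\frac83\mathbf 1$ is the only admissible minimizer of $V$, and minimizers of $\nu$ tend to it as $\epsilon\to0$.

Near that point the leading eigenvalues form a simple conjugate pair. By the implicit function theorem, stability is equivalent to $\bar s>\psi(\tau,\epsilon)$ with $\psi$ smooth. Since $\partial\nu/\partial\bar s>0$, minimizers lie on the boundary $\bar s=\psi$. By (15), the restriction of $\nu$ to this boundary has a positive definite Hessian at $\tau=0$, $\epsilon=0$. Its minimizer is therefore unique for small $\epsilon$, and hence symmetric. The symmetric curve crosses the boundary there into the stable region. ∎

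For long periods the exact rule fails. The mechanism is a single strongly damped cluster, tuned to block the critical wave that circulates through the $k$ phases. Stabilization by heterogeneity is known in other networks [11], and the blocking is analogous to a Fano zero of transmission [12]. Here the heterogeneity comes only from the populations, and its benefit must outweigh its cost in $V$.

**Theorem 5.** *For every sufficiently large $k$ there are a regular period-$k$ window near $a=4$ and a constant $\kappa_k>0$ with the following property. For all small $\epsilon>0$ and suitable $L$, an unequal $k$-cluster state of period $k$ is stable at some $\eta<\eta_{\rm sym}-\kappa_k\epsilon^2$.*

*Proof.* We first construct the window. For complex $c$ near $-2$, the branch $g(z)=\sqrt{z-c}$ maps $\operatorname{Re}z>-\frac12$ into $\operatorname{Re}z>1$, with $|g'|<\frac12$. Its iterates converge locally uniformly to $\xi_*(c)=(1+\sqrt{1-4c})/2$.

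Put $\Psi_k=z^2+c+g^{k-1}(z)$. The limit of the system $\Psi_k=\partial_z\Psi_k=0$ has a nondegenerate solution at $(z,c)=(0,-2)$. So for large $k$ there is a real solution $(\xi_0,c_0)$, tending to $(0,-2)$. It defines a cycle of minimal period $k$ and multiplier $1$:

$$\xi_{-m}=g^m(\xi_0)\quad(1\le m\le k-2),\qquad\xi_1=-g^{k-1}(\xi_0).$$

Since the multiplier is positive, $\xi_0<0$. As $k\to\infty$ with $m$ fixed, $\xi_{-m}\to2\cos(\pi/2^{m+1})$, $\xi_1\to-2$, and $\xi_m\to2$ for $m\ge2$.

To check regularity, consider $\sum_t(\xi_t-\xi_*)\zeta^t$. The term $t=1$ has modulus tending to $4$. By dominated convergence, the moduli of the other terms have a sum tending to

$$\sum_{m\ge0}[2-2\cos(\pi/2^{m+1})]\le\pi^2/3<4 .$$

So the window is regular for large $k$.

By (6), the eigenvalues of $P$ are $\varphi_k(\zeta)/(2k|\xi_0|)$ with $\zeta^k=1$, where

$$\varphi_k(\zeta)=-\zeta\Big(\sum_{m=0}^{k-1}\frac{e_{-m}}{e_0}\zeta^m\Big)\Big(\sum_{m=0}^{k-1}\frac{e_1}{e_{m+1}}\zeta^m\Big).$$

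The comparison in (14) is unchanged if $P$ and $s$ are rescaled together, so we drop the positive factor $1/(2k|\xi_0|)$. The coefficients in both sums are at most $2^{-m}$ in modulus. Hence $\varphi_k$ converges uniformly on $|\zeta|\le3/2$ to

$$\varphi(\zeta)=-\zeta\Big(\sum_{m\ge0}b_m4^{-m}\zeta^m\Big)\Big(1-\sum_{m\ge1}4^{-m}\zeta^m\Big),\qquad b_m=2^m\sin\frac{\pi}{2^{m+1}}.$$

Write $q(\zeta)=\varphi(-\zeta)=\sum_{n\ge1}q_n\zeta^n$. We claim that

$$0<q'(1)<q(1),\qquad\operatorname{Re}q(\zeta)<q(1)\quad\text{for }|\zeta|\le1,\ \zeta\ne1.\tag{16}$$

The coefficients are $q_{m+1}=(-4)^{-m}(b_m-\sum_{i<m}b_i)$. Thus $q_1=1$ and, to within $10^{-4}$,

$$(q_2,q_3,q_4,q_5)=(-0.1036,\,-0.0552,\,0.0373,\,-0.0154).$$

The $b_m$ increase from $1$ to $\pi/2$. For $m\ge3$ the number $4^m|q_{m+1}|$ exceeds $2$ and grows at each step by $2b_m-b_{m+1}\in(0,\pi/2)$. So from $n=4$ on, the $q_n$ alternate in sign and $|q_{n+1}|<|q_n|/2$.

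Let $U_m=\sum_{n>m}(n-m)q_n$. The alternating-series bounds give

$$U_0>0.69,\qquad-0.17<U_1<0,\qquad|U_2|<0.03,\qquad\sum_{m\ge3}|U_m|\le2q_4<0.08 .$$

Since $q'(1)=U_0$ and $q'(1)-q(1)=U_1$, the first part of (16) holds. The second follows from the maximum principle and Fejér's identity

$$q(1)-\operatorname{Re}q(e^{i\omega})=(1-\cos\omega)\Big(U_0+2\sum_{m\ge1}U_m\cos m\omega\Big),$$

in which the last factor exceeds $0.13$.

Now put

$$\alpha_*=q(1),\qquad d=\alpha_*-\varphi(1),\qquad T=\Big[\frac1{q'(1)}-\frac1{q(1)}\Big]^{-1},\qquad\alpha_k=\max_{|\zeta|\le1}\operatorname{Re}\varphi_k .$$

By (16), $d$ and $T$ are positive. We have $\alpha_k\to\alpha_*$. Also $\alpha=\alpha_k+O(k^{-2})$, because the second derivatives of $\varphi_k$ on the circle are uniformly bounded. Fix $M>T+T^2/(2d)$ and choose

$$s_0=\alpha_k-\frac Mk+T,\qquad s_j=\alpha_k-\frac Mk\quad(j\ne0).$$

Then

$$k\,[V(s)-(\alpha-p)^2]\to-2Md+2Td+T^2<0.\tag{17}$$

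It remains to show that $s$ is admissible for large $k$. Let $\Pi$ be the projection onto coordinate $0$. If admissibility fails along a subsequence, then $P-T\Pi$ has eigenvalues $\lambda_k$ with $\operatorname{Re}\lambda_k>\alpha_k-M/k$. They are bounded, so we may assume $\lambda_k\to\lambda_*$, with $\operatorname{Re}\lambda_*\ge\alpha_*$. We use

$$\det(\lambda-P+T\Pi)=\det(\lambda-P)\,[1+TF_k(\lambda)],\qquad F_k(\lambda)=\frac1k\sum_{\zeta^k=1}\frac1{\lambda-\varphi_k(\zeta)}.\tag{18}$$

Recall that the average over the $k$th roots of unity of a bounded analytic function on $|\zeta|\le\rho$, $\rho>1$, is its value at $0$ plus $O(\rho^{-k})$.

Suppose $\lambda_*\ne\alpha_*$. By (16), $1/(\lambda_k-\varphi_k)$ is uniformly bounded on such a disc. Then $\det(\lambda_k-P)\ne0$ and $F_k(\lambda_k)\to1/\lambda_*$. Equation (18) gives $\lambda_*=-T$, a contradiction.

Suppose $\lambda_*=\alpha_*$. By (16) and Hurwitz's theorem, there is a fixed $\rho>1$ such that $\lambda_k-\varphi_k$ has exactly one zero $\zeta_k$ in $|\zeta|\le\rho$. This zero is simple and tends to $-1$. Separating its pole, and using $k^{-1}\sum_{\zeta^k=1}(\zeta_k-\zeta)^{-1}=\zeta_k^{k-1}/(\zeta_k^k-1)$, we obtain

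$$F_k(\lambda_k)=\frac1{\lambda_k}+\frac1{\zeta_k\varphi_k'(\zeta_k)(\zeta_k^k-1)}+O(\rho^{-k}).$$

Moreover, $\det(\lambda_k-P)$ is $\zeta_k^k-1$ times a nonzero factor. The vanishing of (18) therefore reads

$$1+\frac T{\lambda_k}=\zeta_k^{-k}\Big[1+\frac T{\lambda_k}-\frac T{\zeta_k\varphi_k'(\zeta_k)}\Big]+O\big(\rho^{-k}(1+|\zeta_k|^{-k})\big).\tag{19}$$

By continuity this form also holds when $\zeta_k^k=1$.

If $|\zeta_k|<1$, Harnack's inequality for the nonnegative harmonic function $\alpha_k-\operatorname{Re}\varphi_k$ gives

$$\tfrac12\alpha_k(1-|\zeta_k|)\le\alpha_k-\operatorname{Re}\lambda_k<M/k .$$

So $|\zeta_k|^{-k}$ is bounded in all cases. The bracket in (19) tends to $1+T/q(1)-T/q'(1)=0$, while the left side tends to $1+T/\alpha_*>0$. This is again a contradiction.

Thus $s$ is admissible for large $k$, and (14) and (17) prove the theorem. ∎

In conclusion, the first-order onset of any partition is the maximum (8) of linear functions that can be computed from a single map. When all phases are occupied, the mean of these functions does not depend on the partition, so equal occupation minimizes their maximum. This proves the rule of Ref. [3] to leading order in every saddle-node window. The rule is exact for period two with $0<\epsilon<2/3$ and for period three at weak coupling. It fails at first order for two clusters in the period-three window, and at second order for $k$ clusters in long windows near $a=4$.

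Theorems 2–5 require a coupling that is small for the given window, and they concern stability rather than basin sizes. Theorem 5 compares unequal states with the symmetric state; it does not exclude early states with equal populations but different waveforms. We have not determined the smallest period at which the symmetric state is overtaken, or whether every window is regular.
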